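\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\Aa}{\mathcal A}
\newcommand{\side}{\sum_{\mathrm{side}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\scshape A new lower bound for the one-dimensional star discrepancy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c^*$ be the supremum of the numbers $c$ for which every sequence in $[0,1)$ satisfies $ND_N^*\ge c\log N$ infinitely often. We prove $c^*\ge 0.0926$. The best published lower bound is $0.06566\ldots$. Moreover, the inequality $ND_N^*\ge0.0926\log N$ holds for all but $O(X^{1-\varepsilon})$ of the integers $N\le X$, with an absolute $\varepsilon>0$.
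\end{abstract}

\section{Introduction and statement of the result}\label{sec1}

For a sequence $x_1,x_2,\ldots$ in $[0,1)$ put
$$\Aa_N(x)=\#\{n\le N: x_n<x\},\qquad D_N(x)=\Aa_N(x)-Nx .$$
The star discrepancy of its first $N$ terms is $D_N^*=\frac1N\sup_{0\le x\le 1}|D_N(x)|$. A theorem of Schmidt \cite{Sch} says that the one-dimensional star discrepancy constant
$$c^*=\inf_{(x_n)}\ \limsup_{N\to\infty}\frac{ND_N^*}{\log N}$$
is positive.

B\'ejian \cite{Bej} proved $c^*\ge0.06015\ldots$, Larcher \cite{Lar} obtained $c^*\ge0.0646363\ldots$, and Larcher and Puchhammer \cite{LP} refined this to $c^*\ge0.0656646\ldots$. The last two papers use a method of Liardet and of Tijdeman and Wagner \cite{TW}. In the other direction, Ostromoukhov \cite{Ost} showed $c^*\le0.2222\ldots$. With a small constant, Schmidt's inequality is also known to hold for most $N$, by work of Tijdeman and Wagner \cite{TW} and Hal\'asz \cite{Hal}; see the survey \cite{Sos}.

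We raise the lower bound for $c^*$, and we show that the new constant is valid for almost all $N$.

\begin{theorem}\label{theo1}
We have
$$c^*\ge 0.0926 .$$
More precisely, there are absolute constants $\varepsilon,C_0>0$ such that for every sequence in $[0,1)$ and all integers $H\ge1$, $X\ge2$,
$$\#\{H\le N<H+X:\ ND_N^*<0.0926\log X\}\le C_0X^{1-\varepsilon}.$$
\end{theorem}

We do not determine $c^*$, and we do not expect our constant to be optimal.

As in \cite{TW,Lar}, we follow the growth of the mean oscillation of the discrepancy function from scale to scale. In place of maxima over fixed intervals we use envelopes made of parabolic arcs, a device familiar from Burgers' equation \cite{Hopf} and from the regularization of Lasry and Lions \cite{LL}. The growth can then be written as a sum of local contributions, one for each point of the sequence (Lemma \ref{lem2}). These are smallest when, near each point, the envelope has one long arc surrounded by very short ones. A left--right antisymmetric invariant shows that this cannot be the typical situation (Lemma \ref{lem3}).

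Section \ref{sec2} carries this out for a bounded range of scales. In Section \ref{sec3} many such ranges are combined.

\section{Auxiliary results}\label{sec2}

Throughout, $K$ is a large integer and $R=(\log K)^5$. Implied constants are absolute, and $o(1)$ refers to $K\to\infty$, uniformly in all other data.

For a word $w_1\ldots w_n$ with letters in $\{1,\ldots,K\}$ put $y_i=w_i-\frac12$ and
$$U_i(j)=\#\{i'\le i: w_{i'}\le j\}-ij/K\qquad(0\le i\le n,\ 0\le j\le K).$$
A real function on $\{0,\ldots,K\}$ is called a \emph{profile}. We extend profiles to $[0,K]$ by linear interpolation.

\begin{defi}
A word and a profile $g$ form an \emph{admissible pair} if all $K$ letters occur equally often, $|g|\le R$, and $|U_i|\le R$ for all $i$.
\end{defi}

Fix an admissible pair. Let $e_i\ge0$ be the difference between the least concave majorant of $g+U_i$ and $g+U_i$ itself. Our first aim, reached in Lemma \ref{lem7}, is a lower bound for a combination of
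$$E_1=\frac1n\sum_{i=1}^n\frac1K\int_0^Ke_i(y)\,dy\qquad\text{and}\qquad E_2=\frac1n\sum_{i=1}^ne_i(y_i).$$

For $t\in\RR$ we always write $\sigma=e^{-2t}$. The \emph{envelope} of a profile $F$ at scale $t$ is
\begin{equation}\label{env}
V(y)=\max_{\substack{p\le y\le q\\ p<q}}\left(\frac{(q-y)F(p)+(y-p)F(q)}{q-p}-\frac\sigma2(y-p)(q-y)\right),
\end{equation}
where $p,q\in\{0,\ldots,K\}$. Thus $V(y)-\sigma y^2/2$ is the least concave majorant of the values $F(j)-\sigma j^2/2$. Its corners, together with $0$ and $K$, are the \emph{vertices}. The intervals between consecutive vertices are the \emph{edges}. The \emph{size} of an edge is its length multiplied by $e^{-t}$.

An interior point $j$ is a vertex if and only if all second divided differences $F[p,j,q]$ with $p<j<q$ are less than $\sigma/2$. So all integers are vertices when $t$ is very negative, and vertices are only lost as $t$ increases. When a vertex is lost, two edges merge. The merger has \emph{type} $(u,v)$ if at this moment the left edge has size $u$ and the right edge has size $v$. Adding an affine function to $F$ adds it to $V$ and does not change the edges.

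Let $\tilde g$ arise from $g$ by setting $\tilde g(0)=\tilde g(K)=3R$ and changing the other values by less than $1$. Put
$$F_i=\tilde g+U_i,\qquad F_{i,h}(j)=F_{i-1}(j)+(h+\tfrac12)\mathbf 1_{j>y_i}\quad(-\tfrac12\le h\le\tfrac12).$$
Then $F_n=F_0$. We call $F_{i,-1/2}=F_{i-1}$ the \emph{old} profile and $F_{i,1/2}(j)=F_i(j)+j/K$ the \emph{new} profile of step $i$. Different triples $p<j<q$ give different linear forms in the interior values of $\tilde g$. Hence we can choose $\tilde g$ so that, among the old and new profiles of any step, different triples never have the same second divided difference. Mergers then occur one at a time.

The envelope $V_{i,\sigma}$ of $F_i$ satisfies
\begin{equation}\label{upper}
V_{i,\sigma}(y)-V_{i,1}(y)\le e_i(y)+3+4R\cdot\mathbf 1_{\min(y,K-y)<4\sqrt{R/\sigma}}\,.
\end{equation}
Indeed, $V_{i,1}\ge g+U_i-2$. Raising $g(0)$ increases a term with $p=0$ in \eqref{env} by at most $4R(q-y)/q$. This is at most $\sigma y(q-y)/4$ if $\sigma y^2\ge16R$. The same holds at $K$, and \eqref{upper} follows.

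The edge of $F_{i,h}$ containing $y_i$ is the \emph{central edge}. We write it as $[y_i-e^tl,\,y_i+e^tr]$. With $V$ the envelope of $F_{i,h}$, we put
$$L=l+r,\qquad Z=l-r,\qquad G=e^tV'(y_i),\qquad s=G-Z/2 .$$
These are functions of $(i,t,h)$. On the central edge $V'$ is linear, with slope $\sigma$ and mean value $e^{-t}s$.

Let $[p^-,q^-]$ and $[p^+,q^+]$ be the central edges of the old and the new profile. The \emph{side edges} of step $i$ at scale $t$ are the old edges in $[p^+,p^-]$ and the new edges in $[q^+,q^-]$. Integrals over $h$ extend over $[-\frac12,\frac12]$ unless limits are given. We ignore finitely many exceptional values of $t$ or $h$.

\begin{lemma}\label{lem1}
\begin{itemize}
\item[a)] $G$ and $V(y_i)$ are continuous and piecewise smooth in $(t,h)$, with
$$\partial_hG=1/L,\qquad \partial_tG=G-Z,\qquad \partial_tV(y_i)=lr .$$
\item[b)] As $h$ increases, both ends of the central edge move to the left, crossing the side edges one by one. If a side edge of size $\Delta$ is crossed at the level $h$, then the step function $Z$ jumps by $+\Delta$ there.
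\item[c)] For every measurable $f\ge0$ and $t_0<t_1$,
$$\int_{t_0}^{t_1}\side f(h,\Delta)\,dt=\int\sum\frac{f(h,L_+-L_-)}{L_-L_+}\,dh .$$
On the left, $h$ and $\Delta$ are the level and the size of a side edge. On the right, the sum runs over the jumps $L_-\to L_+$ of $t\mapsto L$ in $(t_0,t_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{env}, $V(y_i)$ is a maximum of finitely many affine functions of $(\sigma,h)$. The central edge is therefore constant on each of finitely many convex polygons, and there a) follows by differentiation. $G$ is continuous because $V'(y_i)=V(w_i)-V(w_i-1)$.

Both ends of the central edge maximize $F_{i,h}(j)-V'(y_i)j-\sigma(j-y_i)^2/2$. Restrict this maximization to $j<y_i$, or to $j>y_i$. The maximizer then depends on $h$ only through $V'(y_i)$, which is continuous and strictly increasing in $h$. So it moves to the left through consecutive vertices of the restricted profile. On $[0,p^-]$ these are the old vertices, and on $[q^+,K]$ they are the new ones. This gives b).

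Two of the affine functions that differ only in $p$, or only in $q$, agree on a line with $dh/d\sigma=L_-L_+/(2\sigma)$, or $dh/d\sigma=-L_-L_+/(2\sigma)$, respectively. As the signs differ, exactly one end changes across each boundary segment between polygons. Along such a segment $|dh/dt|=L_-L_+$, which proves c).
\end{proof}

Put
$$I(t)=\frac1n\sum_i\int\Big(s^2+\frac{L^2}{12}\Big)dh .$$
Since $|Z|\le L$, we have $G^2\le6(s^2+L^2/12)$. Up to Lemma \ref{lem7} we assume $E_1\le\log K$.

\begin{lemma}\label{lem2}
There are $t_0<t_1$ with $T:=t_1-t_0=(1+o(1))\log K$ and $I(t_0),I(t_1)=O(\sqrt{\log K})$, such that the averages $\langle f\rangle=\frac1{nT}\sum_i\int_{t_0}^{t_1}f\,dt$ have the following properties.
\begin{itemize}
\item[a)] $Q:=\frac13\int\langle Z^2+lr\rangle\,dh\le E_1/T+o(1)$.
\item[b)] There is a number $\kappa\le E_2/T+o(1)$ with $\langle lr\rangle=\kappa+o(1)$ for all $h$.
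\item[c)] For a fixed Lipschitz function $\mu$ with $\mu(\pm\frac12)=0$ we have $\int\langle\mu/L+\mu'Z\rangle\,dh=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
When $h$ increases, $V'$ grows at the rate $e^{-t}/L$ on the central edge and is unchanged elsewhere. Hence $\partial_h\int_0^K\frac13V'^3\,dy=\sigma(s^2+L^2/12)$. For $h=\frac12$ we have $V'=V_{i,\sigma}'+1/K$, and $\int_0^KV_{i,\sigma}'=0$. Integrating over $h$, summing over $i$ and using $F_n=F_0$, we get
$$\sigma I(t)=\frac1{nK}\sum_i\int_0^K(V_{i,\sigma}')^2\,dy+\frac1{3K^2}.$$
Let $\Lambda_i(\sigma)=\frac1{12}\sum(q-p)^3$, summed over the edges $[p,q]$ of $F_i$. Then
$$\partial_\sigma\int_0^KV_{i,\sigma}=-\Lambda_i,\qquad \partial_\sigma\int_0^K(V_{i,\sigma}')^2=2\sigma\Lambda_i ,$$
and $V_{i,\sigma}$ tends to the constant $3R$ as $\sigma\to0$. Put $\sigma_*=e^{-2t_*}=R^3/K^2$. We obtain
\begin{align*}
\int_0^{t_*}I(t)\,dt&=\frac1{nK}\sum_i\int_{\sigma_*}^1\frac1{\sigma^2}\int_0^\sigma u\Lambda_i(u)\,du\,d\sigma+O(1)\\
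&\le\frac1{nK}\sum_i\int_0^1\min(1,u/\sigma_*)\Lambda_i(u)\,du+O(1)\\
&=\frac1{nK}\sum_i\frac1{\sigma_*}\int_0^{\sigma_*}\!\!\int_0^K(V_{i,\sigma}-V_{i,1})\,dy\,d\sigma+O(1)\ \le\ E_1+O(1),
\end{align*}
the last step by \eqref{upper}. So there are $t_0\in[0,\sqrt{t_*}]$ and $t_1\in[t_*-\sqrt{t_*},t_*]$ at which $I=O(\sqrt{\log K})$.

From $\partial_tG^2=2(s^2-Z^2/4)$ we get $\int\langle s^2-Z^2/4\rangle\,dh=o(1)$. Together with $L^2=Z^2+4lr$ this proves a). Likewise $\partial_tG=G-Z$ and $\int\mu/L\,dh=-\int\mu'G\,dh$ prove c).

Finally, $\int_{t_0}^{t_1}lr\,dt$ is the increase of $V(y_i)$ between $t_0$ and $t_1$. As $|F_{i,h}-F_i|\le1$, it differs by at most $2$ from the increase of $V_{i,\sigma}(y_i)$. Let $T\kappa$ be the mean of the latter over $i$. The $y_i$ run equally often through the half-integers in $[0,K]$, so \eqref{upper} with $\sigma=\sigma_*$ gives $T\kappa\le E_2+O(1)$.
\end{proof}

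The next lemma limits the total size of the short side edges.

\begin{lemma}\label{lem3}
Let $\delta>0$ and $C=2\delta/(3\log2)$. Then
$$\Big\langle\side\Delta\,(1-\Delta^2/\delta^2)_+\Big\rangle\le\frac{2C\log K}{T}.$$
\end{lemma}

\begin{proof}
The function $S(u)=\int_0^u(1-z^2/\delta^2)_+\,dz$ is concave, and it satisfies $S\le C\log2$ and $uS'(u)\le C$. Define
$$\psi(u,v)=-\psi(v,u)=\big(S(u)-C\log(1+u/v)\big)_+\qquad(0<u\le v).$$
This is consistent, since the right-hand side vanishes for $u=v$. For all $u,v>0$ we have
\begin{equation}\label{psi}
0\le S(u)-\psi(u,v)\le C\log(1+u/v),\qquad |\psi(u,v)|\le S(u)+S(v)-S(u+v).
\end{equation}
The first assertion is clear for $u\le v$. For $u>v$ it follows from $S(u)\le C\log 2$ and
$$S(u)+S(v)\le C\log4\le C\log(1+u/v)+C\log(1+v/u).$$
The second follows from the subadditivity of $S$ and from $S(u+v)-S(v)\le C\log(1+u/v)$.

Let $\Psi(F)$ be the sum of $\psi(u,v)$ over the types of all mergers of $F$, for $-\infty<t<\infty$. It is unchanged if an affine function is added to $F$.

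Fix $i$ and let $t$ increase. Initially there are no side edges. The old and the new profile have the same vertices in $[0,p^+]$ and in $[q^-,K]$, so mergers inside these intervals are common to both. Every other merger is of one of three kinds, and these are the only events that change the set of side edges.
\begin{itemize}
\item \emph{Entry.} The new central edge absorbs its left neighbour, or the old central edge absorbs its right neighbour. The absorbed edge becomes a side edge.
\item \emph{Exit.} The old central edge absorbs its left neighbour, or the new central edge absorbs its right neighbour. The absorbed edge ceases to be a side edge.
\item \emph{Union.} Two side edges merge, on the left in the old profile or on the right in the new one.
\end{itemize}
For an entry or exit let $u$ be the size of the absorbed edge and $v$ the size of the central edge just before. For a union let $(u,v)$ be its type. By the antisymmetry of $\psi$,
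$$\Psi(F_i)-\Psi(F_{i-1})=\sum_{\rm entries}\psi(u,v)-\sum_{\rm exits}\psi(u,v)+\sum_{\rm unions}\pm\psi(u,v).$$
Between events, $\side S(\Delta)$ has the derivative $-\side\Delta S'(\Delta)$, and it tends to $0$ as $t\to\infty$. Hence
$$\int_{\RR}\side\Delta S'(\Delta)\,dt=\sum_{\rm entries}S(u)-\sum_{\rm exits}S(u)-\sum_{\rm unions}\big(S(u)+S(v)-S(u+v)\big).$$
Subtracting and using \eqref{psi}, we find
$$\int_{\RR}\side\Delta S'(\Delta)\,dt\le\Psi(F_i)-\Psi(F_{i-1})+C\sum_{\rm entries}\log(1+u/v).$$
An entry multiplies the length of one of the two central edges by $1+u/v$. These lengths never decrease and lie in $[1,K]$, so the last sum is at most $2\log K$. Summing over $i$ cancels the terms with $\Psi$, because $F_n=F_0$.
\end{proof}

We will compare $Z$ and $L$ with two explicit functions $\Gamma$ and $\lambda$ of $h$. Put
$$a=\big(12+\tfrac72\log7\big)^{-1/2},\qquad \delta=\tfrac{16}9a,$$
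and keep $C=2\delta/(3\log 2)$. The equation $h=a^2\int_0^x\sqrt{u^2+7}\,du$ defines a bijection between $h\in[-\frac12,\frac12]$ and $x\in[-3,3]$. Let
$$\varrho=\sqrt{x^2+7},\qquad \Gamma(h)=ax,\qquad\lambda(h)=a\varrho .$$
Then $\Gamma'=1/\lambda$ and $\lambda^2-\Gamma^2=7a^2$. Define even functions $\beta,\omega$ of $x$ by
\begin{align*}
\beta(x)&=\max\big\{0,\ \min\{0.425x-0.172,\ 0.5x-0.03-1.47e^{3x-9}\}\big\}\qquad(0\le x\le3),\\
\omega(x)&=\begin{cases}1.433&(0\le x\le1.8),\\ \beta(x)+0.7(3-x)&(1.8\le x\le3).\end{cases}
\end{align*}
The second term of the minimum minus the first is concave. It is positive at $0$, lies in $(0,0.002)$ at $2.5$, and is negative at $2.51$. So the minimum switches once, at a point of $(2.5,2.51)$, and $\beta$ decreases from there to $\beta(3)=0$. In particular $\omega$ is continuous and nonincreasing on $[0,3]$. Finally define even functions of $h$ by
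$$\eta=\frac{a\delta^2}{12}\,\omega(x),\qquad\mu=\frac{\lambda(16a^2-\lambda^2)}3+\lambda\int_{|h|}^{1/2}\frac{|\eta'(u)|}{\lambda(u)}\,du,\qquad A=\frac{\mu}{2\lambda^3}.$$
Both $\eta$ and $\mu$ vanish at $\pm\frac12$. From $\lambda'=\Gamma/\lambda^2$ we get
\begin{equation}\label{ode}
\mu'=\eta'-2\big(\tfrac13-A\big)\Gamma .
\end{equation}
In what follows $\beta'$ denotes the derivative with respect to $x$.

\begin{lemma}\label{lem4}
\begin{itemize}
\item[a)] $(\frac13-A)\lambda\ge a(\beta+\frac13|\beta'|)$.
\item[b)] $3A\lambda\big(1-\frac{3\delta^2}{16\lambda^2}\big)+a\beta\ge a\omega$.
\item[c)] The number $b:=4\int A\,dh-\frac13$ lies in $[0.1,1]$.
\item[d)] $\int\eta\Gamma'\,dh-2C\max\eta\ge0.76\,a^4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\ge0$. The second summand of $\mu$ lies between $0$ and $\eta$, and $\eta/(2\lambda^2)<0.03a$. Therefore
\begin{equation}\label{Abounds}
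3A\lambda\ge a\,\frac{9-x^2}{2\varrho},\qquad \big(\tfrac13-A\big)\lambda\ge a\Big(\frac{3x^2+5}{6\varrho}-0.03\Big)>0 .
\end{equation}

a) We have $(3x^2+5)/(6\varrho)\ge\max\{0.425x,\ \frac x2-\frac16\}$, because
\begin{align*}
(3x^2+5)^2-(2.55x)^2\varrho^2&=2.4975x^4-15.5175x^2+25>0,\\
(3x^2+5)^2-(3x-1)^2\varrho^2&=(x-3)^2(6x+2)\ge0 .
\end{align*}
On the two nonzero pieces of $\beta$, the quantity $\beta+\frac13|\beta'|+0.03$ is at most $0.425x$ and equal to $\frac x2-\frac16$, respectively.

b) By \eqref{Abounds} it suffices to show $(9-x^2)\chi+\beta\ge\omega$, where $\chi=\frac1{2\varrho}\big(1-\frac{16}{27\varrho^2}\big)$. On $[1.8,3]$ this follows from $(3+x)/(2\varrho)\ge\frac34$ and $1-\frac{16}{27\varrho^2}>0.94$. The function $\chi$ is decreasing, and it exceeds $0.169$, $0.161$, $0.147$ at $x=0.6$, $1.1$, $1.8$, respectively. On $[0,0.6]$ we get $(9-x^2)\chi>1.46$. On $[0.6,1.1]$ and $[1.1,1.8]$ replace $\chi$ by $0.161$ and $0.147$. The resulting lower bounds are concave in $x$. Their endpoint values exceed $1.47$ and $1.439$, respectively.

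c) We have $A\le\frac13$, so $b\le 1$. By \eqref{Abounds}, $\int A\,dh\ge(16a^2\log7-1)/6$. Thus $b\ge\frac{32}3a^2\log7-1>0.103$.

d) Integration gives $\int_{1.8}^{2.5}\beta=0.519225$ and $\int_{2.5}^3\beta>0.2918$, so $\int_0^3\omega>3.8944$. Also $C<1.71a$. The left-hand side is therefore at least
$$\tfrac{128}{243}\,a^4\,(3.8944-1.433\cdot1.71)>0.76\,a^4.\qedhere$$
\end{proof}

Long side edges force $L$ and $Z$ to deviate from $\lambda$ and $\Gamma$. For $L$ we see this by varying $t$, and for $Z$ by varying $h$. In a sum over side edges, functions of $h$ are evaluated at the level of the edge.

\begin{lemma}\label{lem5}
We have
$$\int A\Big\langle L^2+\frac{2\lambda^3}L-3\lambda^2\Big\rangle dh\ge\Big\langle\side\frac{A\lambda}4\Big(1-\frac{3\delta^2}{16\lambda^2}\Big)\Delta\min(\Delta,\delta)^2\Big\rangle-o(1).$$
\end{lemma}

\begin{proof}
Let $\varphi(u)=u^3-3u+2$. For $0<p<q$ put $m=(p+q)/2$ and $v=(q-p)^2/4$. Simpson's rule overestimates $\int_p^qdu/u$. Hence the mean value of $\varphi$ on $[p,q]$ with respect to $du/u^2$ is
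\begin{align*}
pqm+2-\frac{3pq\log(q/p)}{q-p}&\ge pqm+2-m-\frac{2pq}m\\
&=v+(m+2)(m-1)\Big(m-1-\frac vm\Big)\ \ge\ v-\frac34v^2 .
\end{align*}
For the last step, the product is nonnegative if $m\le1$, and it is at least $-(m+2)v^2/(4m^2)$ if $m>1$. The sublevel sets of $\varphi$ in $[p,q]$ are intervals, on which the mean value is no larger. So the same bound holds with $v$ replaced by any smaller positive number.

Fix $i$ and $h$, and let $\Phi(u)=u^2/2-3\lambda^2\log u-2\lambda^3/u$. Then $\Phi'(u)=\lambda^3\varphi(u/\lambda)/u^2$. Between the jumps of $L$ we have $\partial_t\Phi(L)=-(L^2+2\lambda^3/L-3\lambda^2)$. At a jump with $\Delta=L_+-L_-$, the above bound with $v=\min(\Delta,\delta)^2/(4\lambda^2)$ gives
$$\Phi(L_+)-\Phi(L_-)\ge\frac{\lambda}{4L_-L_+}\Big(1-\frac{3\delta^2}{16\lambda^2}\Big)\Delta\min(\Delta,\delta)^2 .$$
Integrate over $[t_0,t_1]$, multiply by $A$, integrate over $h$, and apply Lemma \ref{lem1}~c).

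It remains to bound $\int A\,[\Phi(L)]_{t_0}^{t_1}\,dh$ from above. We have $\Phi(L)\le L^2/2+O(1)$ and $-A\Phi(L)\le\mu/L+O(1)$, and $\int\mu/L\,dh=-\int\mu'G\,dh$. So the mean of this boundary term over $i$ is at most $O(1+I(t_0)+I(t_1))=o(T)$.
\end{proof}

\begin{lemma}\label{lem6}
For all $i$ and $t$,
$$\int\big(\tfrac13-A\big)(Z-\Gamma)^2\,dh\ge\side\frac{a\beta}{12}\,\Delta\min(\Delta,\delta)^2 .$$
\end{lemma}

\begin{proof}
Now let $\Phi(z)=\int_0^z\min(u^2,\delta^2/4)\,du$. Then $|\Phi(z)|\le\frac3{16}\delta z^2=\frac a3z^2$; for $|z|\ge\delta/2$ this is the inequality $(3|z|-2\delta)^2\ge0$. Also
$$\Phi(z+\Delta)-\Phi(z)\ge2\Phi(\Delta/2)\ge\tfrac1{12}\Delta\min(\Delta,\delta)^2 .$$
The function $h\mapsto a\beta\,\Phi(Z-\Gamma)$ vanishes at $\pm\frac12$. By Lemma \ref{lem1}~b), the sum of its jumps is at least the right-hand side of the assertion. Between jumps its derivative is $(\beta'\Phi-a\beta\Phi')/\lambda$. By Lemma \ref{lem4}~a) this is at least $-(\frac13-A)(Z-\Gamma)^2$.
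\end{proof}

\begin{lemma}\label{lem7}
Every admissible pair satisfies
$$E_1+bE_2\ge(1+b)\big(0.09262-o(1)\big)\log K .$$
\end{lemma}

\begin{proof}
This is trivial if $E_1>\log K$. Otherwise Lemma \ref{lem2}~b) and $L^2-Z^2=4lr$ give
$$Q+b\kappa=\int\big\langle AL^2+(\tfrac13-A)Z^2\big\rangle\,dh+o(1).$$
By Lemma \ref{lem1}~b), $\side\eta\Delta=-\int\eta'Z\,dh$. Add this identity and the one in Lemma \ref{lem2}~c). Using \eqref{ode} and $\mu=2A\lambda^3$, we obtain
\begin{align*}
Q+b\kappa+\Big\langle\side\eta\Delta\Big\rangle={}&\int\big(3A\lambda^2-(\tfrac13-A)\Gamma^2\big)\,dh+\int A\Big\langle L^2+\frac{2\lambda^3}L-3\lambda^2\Big\rangle dh\\
&+\int(\tfrac13-A)\big\langle(Z-\Gamma)^2\big\rangle\,dh+o(1).
\end{align*}
By Lemmas \ref{lem5}, \ref{lem6} and \ref{lem4}~b), the sum of the last two integrals is at least $\langle\side\eta\Delta\min(1,\Delta^2/\delta^2)\rangle-o(1)$. By Lemma \ref{lem3}, this is at least
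$$\Big\langle\side\eta\Delta\Big\rangle-2C\max\eta-o(1).$$
To evaluate the first integral, note that \eqref{ode} gives
$$\int2A\lambda^2\,dh=\int\mu\Gamma'\,dh=\int2(\tfrac13-A)\Gamma^2\,dh+\int\eta\Gamma'\,dh .$$
Moreover $\int\Gamma^2\,dh=a^4(75-\frac{49}8\log7)=96a^4-\frac74a^2$. So the first integral equals
$$\int\big(\tfrac13\Gamma^2+7a^2A\big)\,dh+\int\eta\Gamma'\,dh=32a^4+\tfrac74a^2b+\int\eta\Gamma'\,dh .$$
With Lemma \ref{lem4}~d) and $a^{-2}=18.81068\ldots$ we arrive at
$$Q+b\kappa\ge32.76\,a^4+\tfrac74a^2b-o(1)\ge0.09258+0.09303\,b-o(1).$$
Since $b\ge0.1$, this is at least $0.09262(1+b)-o(1)$. Now apply Lemma \ref{lem2}~a) and b).
\end{proof}

We pass from maxima to oscillations. Given profiles $g^+,g^-$, let $\bar\gamma$ be the arithmetic mean of the values of $\gamma=g^+-g^-$ at the integers. For a profile $f$ put
$$Y(f)=\max(g^++f)-\min(g^-+f)-\bar\gamma\ \ge0 .$$
Let $Y^*(f)$ be the infimum of $Y(f+f_0)$ over all affine $f_0$. The functional $Y^*$ is convex, and it is Lipschitz with constant $2$ in the maximum norm. Adding constants to $g^+$ or $g^-$ changes neither $Y$ nor $Y^*$.

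\begin{lemma}\label{lem8}
If a word forms an admissible pair with each of $g^+$ and $g^-$, then
$$\frac1n\sum_iY^*(U_i)\ge\big(0.18524-o(1)\big)\log K .$$
\end{lemma}

\begin{proof}
Let $e_i^+$ be the gap between $g^++U_i$ and its least concave majorant. Let $e_i^-$ be the gap between $g^-+U_i$ and its greatest convex minorant. Lemma \ref{lem7} applies to the $e_i^+$. It also applies to the $e_i^-$, if we use the letters $K+1-w_i$ and the profile $-g^-(K-j)$. For every $y$,
$$e_i^+(y)+e_i^-(y)\le Y^*(U_i)+\bar\gamma-\gamma(y).$$
The mean of $\gamma$ over $[0,K]$ and its mean over the $y_i$ are both $\bar\gamma+O(R/K)$. Add the two inequalities from Lemma \ref{lem7} and divide by $1+b$.
\end{proof}

The last lemma removes all assumptions on the distribution of the points. We need the following consequence of the bound $ND_N^*=O(\log(N+1))$ for the van der Corput sequence \cite[Chapter 2]{KN}. Any $q$ linearly ordered objects can be listed so that, for all $i,j\le q$, the first $i$ entries contain $ij/q+O(\log(q+1))$ of the $j$ smallest objects. (List them in the order pattern of the first $q$ terms of that sequence.) We call such a list \emph{well spread}.

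From now on $M=\lceil(\log K)^2\rceil$ and $P=KM^4$.

\begin{lemma}\label{lem9}
Let $K$ exceed a suitable absolute constant. Take any sequence in $[0,1)$, integers $k\ge0$ and $N_0\ge1$, and points $\xi_j=\xi_0+j/(KP^k)$ in $[0,1)$ for $0\le j<K$. Let $g^+,g^-$ be arbitrary real functions of these indices $j$, and put
$$f_N(j)=D_N(\xi_j)-D_{N_0}(\xi_j),\qquad Y_N=Y(f_N).$$
Then the mean of $\min(Y_N,M)$ over $N_0\le N<N_0+P^{k+1}$ is at least $0.18523\log K$.
\end{lemma}

\begin{proof}
The range of $N$ splits into arithmetic progressions with difference $M^3P^k$, each with $KM$ terms. It suffices to bound the mean $\bar Y$ of $\min(Y_N,M)$ over one of them. We may assume $\bar Y\le\log K$. Call a term $N$ \emph{good} if $Y_N\le M$. At most $K\log K$ terms are not good.

\emph{Step 1: bounded profiles.} For good $N$ and all $j$ we have
$$0\le\max(g^++f_N)-g^+(j)-f_N(j)\le\bar\gamma+M-\gamma(j).$$
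The right-hand side has mean $M$ over $j$. Call $j$ \emph{regular} if it is at most $M^2$. At most $K/M$ indices are irregular. Discard the indices before the first and after the last regular one, and renumber the rest as $0,\ldots,K'$. Then $K'=(1+o(1))K$. The discarded values of $\gamma$ are below $\bar\gamma$, so the mean of $\gamma$ does not decrease.

Let $j<j'$ be consecutive regular indices. To the successive points of the sequence in $[\xi_j,\xi_{j'})$ assign the letters $j+1,\ldots,j'$, running periodically through a well spread list of them. For $j<\iota<j'$ redefine $f_N(\iota)$ as if every point with letter $w$ lay in $[\xi_{w-1},\xi_w)$. Then $f_N(\iota)$ differs from the linear interpolation of $f_N(j)$ and $f_N(j')$ by at most $c\log K$, with an absolute $c$. Redefine $g^\pm(\iota)$ as the linear interpolation of $g^\pm(j)$ and $g^\pm(j')$, shifted by $\mp c\log K$.

These changes neither increase $\max(g^++f_N)$ nor decrease $\min(g^-+f_N)$. The irregular values of $\gamma$ were smaller than all regular ones, so each decreases by at most $2c\log K$. Hence now $Y(f_N)\le Y_N+O(1)$. Moreover, for good $N$ each of the profiles $g^\pm+f_N$ is now within $O(M^2)$ of a constant.

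\emph{Step 2: an admissible word.} Let $N_1<\dots<N_m$ be the good terms, and write $N_{\nu+1}-N_\nu=p_\nu M^3P^k$. The letters of the points $x_N\in[\xi_0,\xi_{K'})$ with $N_\nu<N\le N_{\nu+1}$ form the $\nu$-th block. By Step 1 its length is
$$p_\nu M^3K'/K+O(M^2)=(1+o(1))\,p_\nu M^3 .$$
Concatenate the blocks. At the position $i$ corresponding to $N_\nu$, the profile $U_i$ differs from $f_{N_\nu}-f_{N_1}$ by an affine function. It vanishes at $0$ and $K'$, so it is $O(M^2)$. In particular, a final block of length $O(KM^2)$ can be appended so that all $K'$ letters occur equally often. The word then has length $n=(1+o(1))KM^4$.

Rearrange each block into a well spread list. Inside a block of length $q$, the profile $U_i$ is then within $O(\log(q+1))$ of the linear interpolation in $i$ between its values at the two ends of the block. So $U_i=O(M^2)$ for all $i$. After subtracting constants, the profiles $g^\pm+f_{N_1}$ form admissible pairs with this word. We use them in place of $g^\pm$ to define $Y^*$.

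At the position corresponding to $N_\nu$ we have $Y^*(U_i)\le Y_{N_\nu}+O(1)$. By convexity,
$$\sum_iY^*(U_i)\le(1+o(1))M^3\sum_{\nu<m}p_\nu\frac{Y_{N_\nu}+Y_{N_{\nu+1}}}2+O(n\log M).$$
Here the blocks with $p_\nu=1$ cause an error $O(\log M)$ per letter. Those with $p_\nu>1$ have total length $O(KM^3\log K)$ and cause an error $O(\log K)$ per letter. The final block contributes $O(KM^3)$.

Each term that is not good contributes $M$ to $KM\bar Y$, and $Y_{N_\nu}\le M$. So the sum over $\nu$ is at most $KM\bar Y$. Lemma \ref{lem8}, with $K'$ in place of $K$, now gives $\bar Y\ge(0.18524-o(1))\log K$.
\end{proof}

\section{Proof of the Theorem}\label{sec3}

Since $\log P=(1+o(1))\log K$, we can fix $K$ so large that Lemma \ref{lem9} holds and
\begin{equation}\label{choice}
0.18523\log K-7\ge0.1852\log P .
\end{equation}
For an interval $J$ put $\osc_N(J)=\sup_JD_N-\inf_JD_N$. The intervals $[\nu P^{-k},(\nu+1)P^{-k})$ with $0\le\nu<P^k$ are the \emph{cells} of order $k$. Let $\Omega_k(N)$ be the mean of $\osc_N$ over these cells. Passing from $N$ to $N+1$ changes $\osc_N(J)$ by at most $\mathbf 1_J(x_{N+1})+|J|$. Thus
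\begin{equation}\label{slow}
|\Omega_k(N+1)-\Omega_k(N)|\le2P^{-k}.
\end{equation}

Consider a range $N_0\le N<N_0+P^{k+1}$. The $P$ cells of order $k+1$ in a cell $J$ of order $k$ split into $M^4$ families $J_0,\ldots,J_{K-1}$, whose left endpoints $\xi_j$ have spacing $1/(KP^k)$. For such a family put
$$\theta_j=1+\#\{N_0<N<N_0+P^{k+1}:x_N\in J_j\},$$
$$g^+(j)=\sup_{J_j}D_{N_0}-\theta_j,\qquad g^-(j)=\inf_{J_j}D_{N_0}+\theta_j .$$
In the notation of Lemma \ref{lem9} we have $|D_N(x)-D_{N_0}(x)-f_N(j)|\le\theta_j$ for $x\in J_j$. Therefore
$$\osc_N(J)\ge Y_N+\frac1K\sum_j\big(\osc_{N_0}(J_j)-2\theta_j\big).$$
Average over all $J$ and all families, and let $\hat Y_N$ be the mean of $Y_N$. The mean of the $\theta_j$ is at most $2$, so
\begin{equation}\label{step}
\Omega_k(N)-\Omega_{k+1}(N_0)+4\ge\hat Y_N\ge0 .
\end{equation}

Now let $m=\lceil\log X/\log P\rceil$, and choose $N$ uniformly from the integers in $[H,H+P^m)$. Put $N^{(k)}=H+P^k\lfloor(N-H)/P^k\rfloor$ and
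$$W_k=\min\big\{\Omega_k(N^{(k)})-\Omega_{k+1}(N^{(k+1)})+6,\ M\big\}\qquad(0\le k<m).$$
The variable $W_k$ depends only on $N^{(k)}$. By \eqref{slow} and by \eqref{step} with $N_0=N^{(k+1)}$, it is at least $\min(\hat Y_N,M)\ge0$. The concavity of $\min(\cdot,M)$ and Lemma \ref{lem9} give
$$\mathbb E\big(W_k\mid N^{(k+1)}\big)\ge0.18523\log K .$$
Taken in the order $k=m-1,\ldots,0$, the variables $W_k-\mathbb E(W_k\mid N^{(k+1)})$ are martingale differences of absolute value at most $M$. By Azuma's inequality \cite{Az}, a sum of $m$ such differences is below $-u$ with probability at most $\exp(-u^2/(2mM^2))$. We take $u=m$. Outside an event of probability at most $\exp(-m/(2M^2))$ we obtain, using \eqref{choice},
$$2ND_N^*\ge\Omega_0(N)\ge\sum_{k<m}W_k-6m\ge m(0.18523\log K-7)\ge0.1852\log X .$$
The number of exceptional $N$ is at most $P^me^{-m/(2M^2)}\le(PX)^{1-\varepsilon}$, where $\varepsilon=1/(2M^2\log P)$. This is the second assertion of Theorem \ref{theo1}.

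Taking $H=1$, we see that $ND_N^*\ge0.0926\log N$ for all but $O(X^{1-\varepsilon})$ integers $N\le X$. In particular $c^*\ge0.0926$. \qed

\begin{thebibliography}{99}

\bibitem{Az} K.~Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{Bej} R.~B\'ejian, Minoration de la discr\'epance d'une suite quelconque sur $T$, \emph{Acta Arith.} 41 (1982), 185--202.

\bibitem{Hal} G.~Hal\'asz, On Roth's method in the theory of irregularities of point distributions, in: \emph{Recent Progress in Analytic Number Theory}, Vol.~2, Academic Press, 1981, 79--94.

\bibitem{Hopf} E.~Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Lar} G.~Larcher, On the star discrepancy of sequences in the unit interval, \emph{J. Complexity} 31 (2015), 474--485; arXiv:1407.2094.

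\bibitem{LP} G.~Larcher and F.~Puchhammer, An improved bound for the star discrepancy of sequences in the unit interval, \emph{Unif. Distrib. Theory} 11 (2016), 1--14; arXiv:1511.03869.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{Ost} V.~Ostromoukhov, Recent progress in improvement of extreme discrepancy and star discrepancy of one-dimensional sequences, in: \emph{Monte Carlo and Quasi-Monte Carlo Methods 2008}, Springer, 2009, 561--572.

\bibitem{Sch} W.~M.~Schmidt, Irregularities of distribution VII, \emph{Acta Arith.} 21 (1972), 45--50.

\bibitem{Sos} V.~T.~S\'os, Irregularities of partitions: Ramsey theory, uniform distribution, in: \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 82, Cambridge University Press, 1983, 201--246.

\bibitem{TW} R.~Tijdeman and G.~Wagner, A sequence has almost nowhere small discrepancy, \emph{Monatsh. Math.} 90 (1980), 315--329.

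\end{thebibliography}

\end{document}
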